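\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bz}{{\bf z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dn}{\partial_{\vec n}}

\title{A short proof of global stability for a two-stage diffusive population model with time-periodic and spatially heterogeneous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gueguezo, Doumat\`e and Salako proved that a positive time-periodic solution of a juvenile-adult reaction-diffusion model attracts every nontrivial nonnegative solution, provided that the linearization at it is cooperative. We give a short proof of this theorem. After an elementary a priori bound, it consists of two applications of the maximum principle to one linear operator. It needs no principal eigenvalue, persistence theorem or compactness argument, and it yields an exponential rate. We also give short proofs of the accompanying results: the extinction-persistence threshold, and the uniqueness, global stability and limiting profile of the positive steady state for small diffusion rates. In the small-diffusion results, the adult death rate no longer has to be strictly positive.
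\end{abstract}

\section{Introduction}

When the juveniles and the adults of a species disperse at different rates, the population is naturally described by a pair of reaction-diffusion equations. We study the system
\begin{equation}\label{model}
\begin{cases}
\partial_tu_1=d_1\Delta u_1+ru_2-su_1-(a+bu_1+cu_2)u_1 & x\in\Omega,\ t>t_0,\\
\partial_tu_2=d_2\Delta u_2+su_1-(e+fu_2+gu_1)u_2 & x\in\Omega,\ t>t_0,\\
0=\dn u_1=\dn u_2 & x\in\partial\Omega,\ t>t_0,
\end{cases}
\end{equation}
on a smooth bounded domain $\Omega\subset\R^n$ with outer unit normal $\vec n$. Juveniles have density $u_1$ and adults have density $u_2$. The diffusion rates $d_1,d_2$ are positive constants. The other coefficients are nonnegative functions of $(t,x)$, periodic in $t$. They describe reproduction ($r$), maturation ($s$), mortality ($a,e$), competition within a stage ($b,f$) and competition between the stages ($c,g$).

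\medskip

For time-independent coefficients, persistence and the role of the diffusion rates were analyzed in \cite{BZ,CCM,CCS}; see \cite{OSUU} for nonlocal dispersal. Girardin \cite{G23} treats extinction, persistence and periodic solutions for general non-cooperative KPP systems in space-time periodic media. Uniqueness and stability are harder, because the coupling coefficients $r-cu_1$ and $s-gu_2$ can change sign, so that \eqref{model} need not preserve order.

\medskip

The central result of Gueguezo, Doumat\`e and Salako \cite[Theorem 2.5]{GDS} is that these coefficients only have to be nonnegative along one positive periodic solution $\bp$. That solution is then unique and globally stable. Their other stability results are deduced from this one, and theirs is the only proof of it that we know. They first prove uniform persistence, using the principal eigenfunction and a compactness argument. They next show that the region below $\bp$ is invariant and, by contradiction, that solutions starting low in this region converge to $\bp$. Finally they compare an arbitrary solution with one of these, and show that every limit of time translates of the difference vanishes.

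\medskip

The current work replaces this chain by a direct estimate (Theorem \ref{T-main}, proved in Subsection \ref{S-main}). For any solution $\bu$, the difference $\bu-\bp$ solves a linear cooperative system, and $\bp$ is a supersolution of the same system. Hence a lower bound $\bu\ge m\bp$ with $0<m\le1$ is preserved in time. This bound makes $e^{-\kappa t}\bp$ a supersolution for some $\kappa>0$, and the theorem follows.

\medskip

We also reprove the other five theorems of \cite{GDS}, so that the applications are self-contained. The largest saving is for small diffusion (Theorem \ref{T-small}). There, \cite{GDS} builds a coupled supersolution by solving a perturbed kinetic system. We bound each component separately, using the root of one quadratic equation. The limiting profile (Theorem \ref{T-profile}) is then obtained from two explicit local barriers, with no appeal to a singular limit theorem.

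\medskip

Several ingredients are borrowed. The factorization \eqref{identity}, scalar comparison with $r/c$ and $s/g$, and smoothing by the heat semigroup all appear in \cite{GDS}. So does comparison with an exponentially weighted multiple of $\bp$, which is applied there to the limiting system. What we add is that $\bp$ can serve as a barrier from the start, and then supplies the required lower bound by itself. Comparison with multiples of a positive solution goes back to Krasnosel'skii \cite{Kr}. For constant equilibria, Girardin \cite[Proposition C.1]{G18} tests a cooperative linearization on the equilibrium itself to exclude instability. Barriers on small balls are standard for the logistic equation \cite{CC}, and the small-diffusion limit for cooperative systems was studied by Lam and Lou \cite{LL}.

\medskip

Section \ref{S2} fixes the notation and states the results. Section \ref{S3} contains the proofs for periodic coefficients, and Sections \ref{S4} and \ref{S5} deal with small diffusion rates.

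\section{Notations, Definitions and Main Results}\label{S2}

\subsection{Notations and Definitions}

The standing hypothesis is that of \cite{GDS}.

\medskip
\noindent{\bf (H1)} The functions $a,b,c,e,f,g,r,s$ are nonnegative, H\"older continuous on $\R\times\bar\Omega$ and $T$-periodic in $t$. Moreover $r,s,b,f$ are strictly positive.
\medskip

Throughout, $i\in\{1,2\}$ and $j=3-i$. Put
\[
(r_1,a_1,b_1,c_1)=(r,a+s,b,c),\qquad (r_2,a_2,b_2,c_2)=(s,e,f,g),
\]
\[
P_i=\partial_t-d_i\Delta,\qquad Q_i(\bv)=b_iv_i+c_iv_j,\qquad F_i(\bv)=r_iv_j-a_iv_i-Q_i(\bv)v_i .
\]
Then the equations in \eqref{model} read $P_iu_i=F_i(\bu)$. Inequalities between pairs are componentwise and pointwise, ${\bf 1}=(1,1)$, and $\|\cdot\|$ is the maximum norm of $[C(\bar\Omega)]^2$. A pair is \emph{positive} if both components are strictly positive up to the boundary. Subscripts $\min$ and $\max$ denote extrema over $\R\times\bar\Omega$, and we set
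\[
M:=\max_{i}\,(r_i/b_i)_{\max}.
\]
Solutions and supersolutions are classical: they are continuous and, after the initial time, of class $C^{1,2}$ in $\Omega$ and $C^{0,1}$ up to $\partial\Omega$. Initial data $\bu_0\in[C(\bar\Omega)]^2$ are always nonnegative, and $\bu(t,\cdot;\bu_0,t_0)$ is the solution of \eqref{model} that equals $\bu_0$ at time $t_0$.

\medskip

Besides the Schauder fixed point theorem, we use the following textbook facts.

\begin{itemize}
\item[\bf (MP)] \emph{Maximum principle} \cite[Chapter 3]{PW}, \cite[Chapter 7]{Smith}. Let $h_i$ and $k_i\ge0$ be bounded on $[\tau,\tau']\times\bar\Omega$. Suppose that $\bz(\tau,\cdot)\ge{\bf 0}$ and that, for $\tau<t\le\tau'$ and $i=1,2$,
\[
P_iz_i+h_iz_i-k_iz_j\ge0\ \text{ in }\Omega,\qquad \dn z_i\ge0\ \text{ on }\partial\Omega.
\]
Then $\bz\ge{\bf 0}$. If also $k_1,k_2>0$ and $\bz(\tau,\cdot)\not\equiv{\bf 0}$, then $\bz$ is positive for $t>\tau$. The case $k_i=0$ is the scalar maximum principle.

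\item[\bf (WP)] \emph{Well-posedness} \cite{Henry}, \cite[Chapter 7]{Smith}. System \eqref{model} has a unique local solution, which depends continuously on $\bu_0$ and continues as long as it is bounded. For a uniformly bounded family of solutions on $[t_0,t_1]$, $t_1>t_0$, the values at time $t_1$ form a precompact subset of $[C(\bar\Omega)]^2$.

\item[\bf (PE)] \emph{Principal eigenvalue} (the Krein--Rutman theorem for the period map; see \cite{Hess}). There is a unique $\lambda_*\in\R$ for which
\begin{equation}\label{eigen}
P_i\varphi_i+\lambda_*\varphi_i=r_i\varphi_j-a_i\varphi_i\ \text{ in }\R\times\Omega,\qquad \dn\varphi_i=0\ \text{ on }\R\times\partial\Omega
\end{equation}
has a positive $T$-periodic solution $\varphi$. If the coefficients are time-independent (resp.\ constant), so is $\varphi$.
\end{itemize}

\subsection{Main Results}

We begin with the threshold result, which contains \cite[Theorems 2.1, 2.2 and 2.4]{GDS}. It is needed only for the applications.

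\begin{tm}\label{T-threshold}
Assume {\bf (H1)}.
\begin{itemize}
\item[\rm (i)] If $\lambda_*\le0$, there is $C>0$ such that $\|\bu(t+t_0,\cdot;\bu_0,t_0)\|\le C\min\{\|\bu_0\|,1/t\}$ for all $\bu_0$, $t_0\in\R$ and $t>0$.
\item[\rm (ii)] If $\lambda_*>0$ and $\bu_0\not\equiv{\bf 0}$, there is $\eta>0$ such that $\bu(t+t_0,\cdot;\bu_0,t_0)\ge\eta{\bf 1}$ for all $t_0\in\R$ and $t\ge T$.
\item[\rm (iii)] If $\lambda_*>0$, then \eqref{model} has a positive $T$-periodic solution $\bp\le M{\bf 1}$. If the coefficients are time-independent (resp.\ constant), $\bp$ can be chosen time-independent (resp.\ constant).
\end{itemize}
\end{tm}

The main theorem concerns the following hypothesis.

\medskip
\noindent{\bf (H2)} System \eqref{model} has a positive $T$-periodic solution $\bp$ with $cp_1\le r$ and $gp_2\le s$ on $\R\times\bar\Omega$.
\medskip

In \cite{GDS} this hypothesis also includes $\lambda_*>0$, which is automatic by Theorem \ref{T-threshold}(i). The next statement is \cite[Theorem 2.5]{GDS} with a rate of convergence added.

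\begin{tm}[Main theorem]\label{T-main}
Assume {\bf (H1)} and {\bf (H2)}. For every $\bu_0\not\equiv{\bf 0}$ there are $C,\kappa>0$ such that
\begin{equation}\label{rate}
\sup_{t_0\in\R}\|\bu(t+t_0,\cdot;\bu_0,t_0)-\bp(t+t_0,\cdot)\|\le Ce^{-\kappa t}\qquad\forall\ t\ge0.
\end{equation}
Moreover, $\bp$ is Lyapunov stable and is the only positive $T$-periodic solution of \eqref{model}.
\end{tm}

Hypothesis {\bf (H2)} can sometimes be read off from the coefficients, as in \cite[Proposition 2.6 and Corollary 2.7]{GDS}.

\begin{prop}\label{P-criterion}
Assume {\bf (H1)} and $\lambda_*>0$. Suppose that, for each $i$, either $c_i\equiv0$, or $c_i>0$ and $\psi_i:=r_i/c_i$ satisfies
\[
P_i\psi_i\ge-(a_i+b_i\psi_i)\psi_i\ \text{ in }\R\times\Omega,\qquad \dn\psi_i\ge0\ \text{ on }\R\times\partial\Omega .
\]
Then {\bf (H2)} holds. In particular, it holds if $\lambda_*>0$ and $c/r$ and $g/s$ are constant.
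\end{prop}

For slow diffusion we assume the following.

\medskip
\noindent{\bf (H3)} The coefficients are time-independent and $(rs-(a+s)e)_{\max}>0$.
\medskip

The last two results are \cite[Theorems 2.11 and 2.12]{GDS}, where $e_{\min}>0$ is required in addition.

\begin{tm}\label{T-small}
Assume {\bf (H1)} and {\bf (H3)}. There is $d_0>0$ such that, whenever $0<d_1,d_2<d_0$, system \eqref{model} has exactly one positive steady state $\bp(\cdot;{\bf d})$. It satisfies $\bp\le M{\bf 1}$ and {\bf (H2)}, and hence is globally stable in the sense of \eqref{rate}.
\end{tm}

\begin{tm}\label{T-profile}
Assume {\bf (H1)} and {\bf (H3)}. For each $x\in\bar\Omega$, the kinetic system $v_i'=F_i(x,\bv)$, $i=1,2$, has exactly one stable nonnegative equilibrium $\bu^*(x)$. As $\max\{d_1,d_2\}\to0$, we have $\bp(\cdot;{\bf d})\to\bu^*$ locally uniformly in $\Omega$.
\end{tm}

\section{Proofs of the Main Results}\label{S3}

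Hypothesis {\bf (H1)} is in force from now on. Since $u_iu_j-v_iv_j=u_j(u_i-v_i)+v_i(u_j-v_j)$, any two pairs $\bu,\bv$ satisfy
\begin{equation}\label{identity}
F_i(\bu)-F_i(\bv)=(r_i-c_iv_i)(u_j-v_j)-\big(a_i+b_iv_i+Q_i(\bu)\big)(u_i-v_i).
\end{equation}
The proof of the main theorem uses only this identity, {\bf (MP)} and the next lemma.

\begin{lem}\label{L-bounds}
The solution $\bu=\bu(\cdot,\cdot;\bu_0,t_0)$ is global, and ${\bf 0}\le\bu\le\max\{M,\|\bu_0\|\}{\bf 1}$. If $\bu_0\not\equiv{\bf 0}$, there is $\delta>0$, independent of $t_0$, such that $\bu(t_0+T,\cdot)\ge\delta{\bf 1}$.
\end{lem}

\begin{proof}
We have $P_iu_i+(a_i+Q_i(\bu))u_i-r_iu_j=0$, so $\bu\ge{\bf 0}$ by {\bf (MP)}. Next, for any $\bv$ satisfying the Neumann condition,
\begin{equation}\label{upper}
P_iv_i\ge r_iv_j-a_iv_i-b_iv_i^2\ \ (i=1,2)\quad\text{and}\quad \bv(t_0,\cdot)\ge\bu_0\qquad\Longrightarrow\qquad \bv\ge\bu .
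\end{equation}
Indeed, $\bz=\bv-\bu$ satisfies $P_iz_i+(a_i+b_i(u_i+v_i))z_i-r_iz_j\ge c_iu_1u_2\ge0$. The choice $\bv=\max\{M,\|\bu_0\|\}{\bf 1}$ gives the upper bound, and with it global existence.

It follows that $a_i+Q_i(\bu)\le K$ for a constant $K$ independent of $t_0$. Let $\rho=\min_i(r_i)_{\min}>0$, and let ${\bf w}$ solve the constant-coefficient Neumann problem $P_iw_i+Kw_i-\rho w_j=0$, ${\bf w}(0,\cdot)=\bu_0$. The function $\bu(t_0+\cdot,\cdot)$ is a supersolution of this problem. By {\bf (MP)}, $\bu(t_0+T,\cdot)\ge{\bf w}(T,\cdot)$, and the right-hand side is positive and independent of $t_0$.
\end{proof}

\subsection{Proof of Theorem \ref{T-threshold}}

\begin{proof}
(i) We may assume $\bu_0\not\equiv{\bf 0}$. Put $\beta=\min_i(b_i\varphi_i)_{\min}$, $y_0=\|\bu_0\|/\min_i(\varphi_i)_{\min}$ and $y(t)=(y_0^{-1}+\beta(t-t_0))^{-1}$. Then $y'=-\beta y^2$, and by \eqref{eigen} the pair $\bv=y\varphi$ satisfies
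\[
P_iv_i-r_iv_j+a_iv_i+b_iv_i^2=\big((b_i\varphi_i-\beta)y^2-\lambda_*y\big)\varphi_i\ge0 .
\]
So $\bu\le y\varphi$ by \eqref{upper}, which proves (i).

\medskip

(ii) Let $\varepsilon>0$ be so small that $\bv=\varepsilon\varphi$ satisfies $Q_i(\bv)\le\lambda_*$, $c_iv_i\le r_i$ and $v_i\le M$. Then $P_iv_i\le F_i(\bv)$ by \eqref{eigen}. In view of \eqref{identity}, {\bf (MP)} applies to $\bu-\bv$, and therefore
\begin{equation}\label{lower}
\bu(\tau,\cdot)\ge\varepsilon\varphi(\tau,\cdot)\qquad\Longrightarrow\qquad \bu(t,\cdot)\ge\varepsilon\varphi(t,\cdot)\quad\forall\ t\ge\tau .
\end{equation}
To obtain (ii), decrease $\varepsilon$ until $\varepsilon\varphi\le\delta{\bf 1}$, with $\delta$ from Lemma \ref{L-bounds}, and take $\tau=t_0+T$.

\medskip

(iii) Let $\Phi_t\bu_0=\bu(t,\cdot;\bu_0,0)$ and $\mathcal K=\{\bu_0:\varepsilon\varphi(0,\cdot)\le\bu_0\le M{\bf 1}\}$. This set is nonempty, closed and convex. By \eqref{lower} and Lemma \ref{L-bounds}, $\Phi_T\mathcal K\subset\mathcal K$. By {\bf (WP)} and the Schauder theorem, $\Phi_T$ has a fixed point in $\mathcal K$, which gives $\bp$.

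If the coefficients are time-independent, the same argument applies to every $\Phi_t$, $t>0$. The fixed points of $\Phi_{2^{-k}}$ in $\mathcal K$, $k\ge1$, form a decreasing sequence of nonempty compact sets. A point of the intersection is fixed at all dyadic times, so it is a steady state by continuity. If the coefficients are constant, replace $\mathcal K$ by the set of its constant elements.
\end{proof}

\subsection{Proof of Theorem \ref{T-main}}\label{S-main}

\begin{proof}
Let $\bu=\bu(\cdot,\cdot;\bu_0,t_0)$ and regard $q_i:=Q_i(\bu)\ge b_iu_i\ge0$ as a given function of $(t,x)$. Define the linear operator
\[
\mathcal L_i\bz:=P_iz_i+(a_i+b_ip_i+q_i)z_i-(r_i-c_ip_i)z_j .
\]
By {\bf (H2)}, it obeys {\bf (MP)}. Identity \eqref{identity} and the equation $P_ip_i=(r_i-c_ip_i)p_j-(a_i+b_ip_i)p_i$ give
\begin{equation}\label{key}
\mathcal L_i(\bu-\bp)=0\qquad\text{and}\qquad \mathcal L_i\bp=q_ip_i .
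\end{equation}
Set $t_1=t_0+T$. By Lemma \ref{L-bounds}, there are $m\in(0,1]$ and $C_1>0$, independent of $t_0$, such that $u_i\ge mp_i$ and $|u_i-p_i|\le C_1p_i$ at time $t_1$. All the functions compared below satisfy the Neumann condition.

\medskip
\noindent{\bf Step 1.} By \eqref{key}, $\mathcal L_i(\bu-m\bp)=(1-m)q_ip_i\ge0$. Hence $\bu\ge m\bp$ for $t\ge t_1$, and so
\[
q_i\ge\kappa:=m\min\{(bp_1)_{\min},(fp_2)_{\min}\}>0\qquad\forall\ t\ge t_1 .
\]

\noindent{\bf Step 2.} By \eqref{key} and Step 1, for $t>t_1$,
\[
\mathcal L_i\big(C_1e^{-\kappa(t-t_1)}\bp\pm(\bu-\bp)\big)=C_1e^{-\kappa(t-t_1)}(q_i-\kappa)p_i\ge0 .
\]
Hence $|u_i-p_i|\le C_1e^{-\kappa(t-t_1)}p_i$ for $t\ge t_1$. Together with the bound of Lemma \ref{L-bounds} on $[t_0,t_1]$, this proves \eqref{rate}.

\medskip

Uniqueness follows because a periodic function that tends to zero vanishes. Finally, $\mathcal L_i(\varepsilon\bp\pm(\bu-\bp))=\varepsilon q_ip_i\ge0$ for every $\varepsilon>0$. So the inequalities $|u_i-p_i|\le\varepsilon p_i$, $i=1,2$, are preserved in time, which gives Lyapunov stability.
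\end{proof}

\subsection{Proof of Proposition \ref{P-criterion}}

The following lemma lets us check {\bf (H2)} one component at a time.

\begin{lem}\label{L-scalar}
Let $\bp$ be a positive $T$-periodic solution of \eqref{model} and fix $i$. If $\psi$ is positive and $T$-periodic, and
\begin{equation}\label{scalar}
P_i\psi\ge(r_i-c_i\psi)p_j-(a_i+b_i\psi)\psi\ \text{ in }\R\times\Omega,\qquad\dn\psi\ge0\ \text{ on }\R\times\partial\Omega,
\end{equation}
then $p_i\le\psi$.
\end{lem}

\begin{proof}
The function $z=\psi-p_i$ satisfies $P_iz+hz\ge0$, where $h=a_i+b_i(\psi+p_i)+c_ip_j$ has $h_{\min}>0$. The scalar maximum principle gives $z(t,\cdot)\ge-|z|_{\max}\,e^{-h_{\min}(t-\tau)}$ for all $\tau\le t$. Let $\tau\to-\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-criterion}]
Take $\bp$ from Theorem \ref{T-threshold}(iii). If $c_i\equiv0$, then $c_ip_i\le r_i$ trivially. Otherwise $\psi_i=r_i/c_i$ satisfies \eqref{scalar}, and Lemma \ref{L-scalar} gives $c_ip_i\le r_i$. The last assertion holds because positive constants satisfy the inequalities required of $\psi_i$.
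\end{proof}

\section{Proof of Theorem \ref{T-small}}\label{S4}

In the remaining two sections we assume {\bf (H3)} and write $d=\max\{d_1,d_2\}$. Let $\Lambda(x)$ be the larger eigenvalue of the matrix
\[
\begin{pmatrix}-a_1(x)&r_1(x)\\ r_2(x)&-a_2(x)\end{pmatrix},
\]
and let $\xi(x)$ be a corresponding positive eigenvector. The trace is negative, so $\Lambda$ has the sign of $r_1r_2-a_1a_2=rs-(a+s)e$.

All balls $B$ below are centered at a point $x_0$ and satisfy $\bar B\subset\Omega$. We denote by $(\mu,\chi)$ the principal Dirichlet eigenpair of $B$:
\[
-\Delta\chi=\mu\chi\ \text{ and }\ 0<\chi\le\chi(x_0)=1\ \text{ in }B,\qquad\chi=0\ \text{ on }\partial B .
\]
The next lemma is known \cite[Proposition 1]{CCM}; we include a proof for completeness.

\begin{lem}\label{L-eigen}
If $d$ is small enough, then $\lambda_*>0$.
\end{lem}

\begin{proof}
Choose $x_0\in\Omega$ with $\Lambda(x_0)>0$ and put $\alpha=\xi(x_0)$. There are $\gamma>0$ and a ball $B$ on which $r_i\alpha_j-a_i\alpha_i\ge\gamma\alpha_i$ for both $i$. Let $\sigma>0$ be the largest number such that $\bv:=\sigma\chi\alpha\le\varphi$ on $\bar B$. Since $\chi=0$ on $\partial B$, we have $v_i(y)=\varphi_i(y)$ for some $i$ and some $y\in B$. At this point,
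\[
\lambda_*\varphi_i=d_i\Delta\varphi_i+r_i\varphi_j-a_i\varphi_i\ge d_i\Delta v_i+r_iv_j-a_iv_i\ge(\gamma-d\mu)\varphi_i .
\]
Thus $\lambda_*>0$ when $d<\gamma/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-small}]
Let $\theta_i(x)$ be the positive root of the quadratic equation $M(r_i-c_i\theta)=\frac12b_i\theta^2$. It is continuous on $\bar\Omega$. Let $\psi_i=e^{\tau\Delta}\theta_i$, where $e^{\tau\Delta}$ is the Neumann heat semigroup and $\tau>0$. Then $\psi_i\in C^2(\bar\Omega)$ is positive, $\dn\psi_i=0$, and $\psi_i\to\theta_i$ uniformly as $\tau\to0$. We can therefore fix $\tau$ so that
\[
0<M(r_i-c_i\psi_i)<b_i\psi_i^2\qquad\text{on }\bar\Omega,\quad i=1,2 .
\]
The functions $\psi_i$ do not depend on $d_1,d_2$. By this and Lemma \ref{L-eigen}, there is $d_0>0$ such that, for $d<d_0$, we have $\lambda_*>0$ and
\begin{equation}\label{psi}
-d_i\Delta\psi_i\ge M(r_i-c_i\psi_i)-b_i\psi_i^2\qquad\text{on }\bar\Omega,\quad i=1,2.
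\end{equation}
Theorem \ref{T-threshold}(iii) provides a positive steady state $\bp\le M{\bf 1}$. Since $p_j\le M$ and $r_i-c_i\psi_i>0$, inequality \eqref{psi} implies \eqref{scalar}. By Lemma \ref{L-scalar}, $c_ip_i\le c_i\psi_i<r_i$. So {\bf (H2)} holds, and Theorem \ref{T-main} gives uniqueness and global stability.
\end{proof}

\section{Proof of Theorem \ref{T-profile}}\label{S5}

We first identify $\bu^*(x)$. Freeze the coefficients at $x\in\bar\Omega$. The resulting system \eqref{model} has $\lambda_*=\Lambda(x)$, and its spatially constant solutions are the solutions of the kinetic system. If $\Lambda(x)\le0$, then ${\bf 0}$ is stable and attracts every nonnegative orbit by Theorem \ref{T-threshold}(i), and we set $\bu^*(x)={\bf 0}$. If $\Lambda(x)>0$, then Theorem \ref{T-threshold}(iii), Proposition \ref{P-criterion} and Theorem \ref{T-main} give a stable positive equilibrium $\bu^*(x)$ that attracts every nonzero nonnegative orbit. In both cases $\bu^*(x)$ is the only stable nonnegative equilibrium.

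\begin{proof}[Proof of Theorem \ref{T-profile}]
It remains to prove the convergence. Write $\bp=\bp(\cdot;{\bf d})$ for $d<d_0$. We use two observations.

First, for a positive vector $\alpha$, the quotient
\begin{equation}\label{scaling}
F_i(x,\tau\alpha)/\tau=r_i\alpha_j-a_i\alpha_i-\tau Q_i(\alpha)\alpha_i
\end{equation}
is strictly decreasing in $\tau>0$.

Second, suppose that $\bv\in[C^2(B)]^2$ and $v_i(y)=p_i(y)$ for some $i$ and some $y\in B$. By \eqref{identity} and the equation of $p_i$,
\begin{equation}\label{contact}
d_i\Delta v_i+F_i(y,\bv)=d_i\Delta(v_i-p_i)+(r_i-c_ip_i)(v_j-p_j)\qquad\text{at }y .
\end{equation}
By {\bf (H2)}, this quantity is nonpositive if $\bv\le\bp$ in $B$, and nonnegative if $\bv\ge\bp$ in $B$.

Now fix $x_0\in\Omega$ and $\varepsilon\in(0,1)$.

\medskip
\noindent{\bf Step 1. Lower bound.} Suppose that $\Lambda(x_0)>0$; otherwise $\bp\ge{\bf 0}=\bu^*(x_0)$ is all we need. Put $\alpha=(1-\varepsilon)\bu^*(x_0)$. By \eqref{scaling}, $F_i(x_0,\alpha)>0$. So there are $\gamma>0$ and a ball $B$ on which $F_i(x,\alpha)\ge\gamma\alpha_i$ for both $i$.

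Let $\sigma>0$ be the largest number such that $\bv:=\sigma\chi\alpha\le\bp$ on $\bar B$. Then $v_i(y)=p_i(y)$ for some $i$ and some $y\in B$. If $\sigma<1$, then \eqref{scaling} gives
\[
d_i\Delta v_i+F_i(y,\bv)\ge(\gamma-d\mu)v_i\qquad\text{at }y,
\]
which contradicts \eqref{contact} when $d<\gamma/\mu$. Hence $\bp\ge\chi\alpha$ in $B$ for all small $d$.

\medskip
\noindent{\bf Step 2. Upper bound.} Put $\alpha=(1+\varepsilon)\bu^*(x_0)$ if $\Lambda(x_0)>0$, and $\alpha=\varepsilon\xi(x_0)$ if $\Lambda(x_0)\le0$. In both cases \eqref{scaling} gives $F_i(x_0,\alpha)<0$. So there are $\gamma>0$ and a ball $B$ on which $F_i(x,\alpha)\le-\gamma\alpha_i$ for both $i$. Let $\omega(x)=1+R|x-x_0|^2$, with $R>0$ so large that $\omega\alpha\ge M{\bf 1}$ on $\partial B$.

Let $\sigma$ be the smallest number such that $\bv:=\sigma\omega\alpha\ge\bp$ on $\bar B$. Then $v_i(y)=p_i(y)$ for some $i$ and some $y\in\bar B$. If $\sigma>1$, then $y\in B$ because $\bp\le M{\bf 1}$, and \eqref{scaling} gives
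\[
d_i\Delta v_i+F_i(y,\bv)\le\sigma\alpha_i(2nRd-\gamma)\qquad\text{at }y.
\]
This contradicts \eqref{contact} when $d<\gamma/(2nR)$. Hence $\bp\le\omega\alpha$ in $B$ for all small $d$.

\medskip
\noindent{\bf Step 3. Conclusion.} We have $\chi(x_0)=\omega(x_0)=1$, and $\varepsilon$ is arbitrary. So for every $\eta>0$ there is a neighborhood $V$ of $x_0$ such that $|p_i-u_i^*(x_0)|\le\eta$ on $V$ for all small $d$. As $x_0$ is arbitrary, $\bp\to\bu^*$ pointwise in $\Omega$. Letting $d\to0$ in the last inequality gives $|u_i^*-u_i^*(x_0)|\le\eta$ on $V$. Therefore $|p_i-u_i^*|\le2\eta$ on $V$ for all small $d$. A compact subset of $\Omega$ is covered by finitely many such neighborhoods, and the proof is complete.
\end{proof}

\end{document}
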